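\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}

\title[Price twists need not be homotopy spheres]{Price twists of the $4$-sphere need not be homotopy spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cutting out a neighborhood of a real projective plane $S\subset S^4$ and gluing it back produces at most three $4$-manifolds. One of them, the Price twist $\Sigma_S(S^4)$, has been regarded as a homotopy $4$-sphere and studied as a candidate for an exotic $S^4$. We show that in general it is only a homology sphere. Moreover, we determine all quotients of the fundamental groups of Price twists: they are the finitely generated perfect groups whose universal central extension is normally generated by an element of order at most two. As an application, we find infinitely many projective planes in $S^4$ which remain topologically distinct after connected sums with arbitrary $2$-knots.
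\end{abstract}

\maketitle

\section{Introduction}

In 1977, Price \cite{price} classified the ways to reglue a tubular neighborhood of a projective plane $S\subset S^4$. Besides $S^4$, one obtains a manifold $\tau_S(S^4)$ with first homology $\Z/2$, and a manifold $\Sigma_S(S^4)$ now called the \emph{Price twist}. Katanaga, Saeki, Teragaito and Yamada \cite{ksty} proved that every Gluck twist is a Price twist, and Kim and Miller \cite{km} showed how to trisect Price twists. Much of the interest in the construction comes from the assertion that $\Sigma_S(S^4)$ is a homotopy $4$-sphere; see for example \cite[abstract and Section 3.1]{km} and \cite{is}. Kim and Miller also raised the question of whether the Price twist is strictly more general than the Gluck twist in $S^4$.

The assertion is correct when $S$ is \emph{reducible}, that is, the connected sum of a $2$-knot and an unknotted projective plane. The Kinoshita conjecture predicted that every $S$ is reducible. It was disproved in 2026 by Hughes, Kim, Miller and Nahm \cite{hkmn}, and Bohm and Montague \cite{bm} then found infinitely many exotic copies of their example. We show that the assertion fails for general $S$.

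\begin{theorem}\label{thm:example}
There is a smoothly embedded projective plane $S$ in the standard $S^4$ such that $\Sigma_S(S^4)$ is not simply connected.
\end{theorem}

Gluck twists preserve the fundamental group. So the Price twist is strictly more general than the Gluck twist in $S^4$, even up to homotopy equivalence. (The trisections constructed in \cite{km} do not depend on simple connectivity, and remain valid.)

Our main result says exactly which groups can detect this failure. It is an analogue of Gonz\'alez-Acu\~na's description of the quotients of classical knot groups \cite{ga}.

\begin{theorem}\label{thm:main}
For a group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is a quotient of $\pi_1(\Sigma_S(S^4))$ for some smooth projective plane $S\subset S^4$.
\item $G$ is finitely generated and perfect, and its universal central extension is normally generated by one element of order at most two.
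\end{enumerate}
\end{theorem}

For instance, $\SL_2(\F_8)$ and the Monster occur, while $A_5$ does not.

The Kinoshita conjecture would have implied that all projective planes are equivalent up to mirroring and $2$-knot summands. The peripheral subgroup computed in \cite{hkmn} shows that there are at least two equivalence classes. We use the Price twist to show that there are infinitely many.

\begin{theorem}\label{thm:stable}
There are smooth projective planes $S_1,S_2,\ldots$ in $S^4$ such that, for $i\neq j$ and any smooth $2$-knots $K$ and $K'$, the pairs $(S^4,S_i\#K)$ and $(S^4,S_j\#K')$ are not homeomorphic. In particular, no finite list of projective planes yields all others by connected sum with $2$-knots.
\end{theorem}

We do not decide whether a simply connected Price twist can be an exotic $4$-sphere.

The plan of the paper is as follows. Section \ref{sec:price} recalls the Price twist and proves that (1) implies (2) in Theorem \ref{thm:main}. Section \ref{sec:klein} converts Klein bottles in $S^1\times S^3$ into projective planes in $S^4$. In Section \ref{sec:construct} we apply this twice, first to give an explicit example for Theorem \ref{thm:example}, and then to finish the proof of Theorem \ref{thm:main}. Section \ref{sec:sums} proves Theorem \ref{thm:stable}, and Section \ref{sec:questions} lists some questions.

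\section{The Price twist and its fundamental group}\label{sec:price}

\subsection{Definitions}

All manifolds and embeddings are smooth. We write $\nu(\cdot)$ for an open tubular neighborhood and $\ncl{\cdot}$ for a normal closure.

Let $S\subset S^4$ be a projective plane. Its Euler number is $\pm2$ \cite{massey}, so $P=\overline{\nu(S)}$ is bounded by the quaternion space $Q$, whose fundamental group is the quaternion group of order $8$. The map $\pi_1(Q)\to\pi_1(P)\cong\Z/2$ is onto. Its kernel is generated by the meridian $m$ of $S$.

The space $Q$ is Seifert fibered with three singular fibers, which generate the three subgroups of order four in $\pi_1(Q)$. One of these fibers is the meridian. Price \cite{price} showed that the self-homeomorphisms of $Q$ realize all permutations of the singular fibers, and that the result of regluing $P$ depends only on which singular fiber is matched with the meridian of $P$. See also \cite{ksty} and \cite[Section 3.1]{km}.

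Write $\Gamma_S=\pi_1(S^4\setminus S)$. By Alexander duality, the abelianization is a map $\epsilon\colon\Gamma_S\to\Z/2$ with $\epsilon(m)\neq0$. We use the same letter for an element of $\pi_1(Q)$ and its image in $\Gamma_S$. The kernel of $\epsilon$ on $\pi_1(Q)$ is a subgroup $\langle k\rangle$ of order four, so the three subgroups of order four are $\langle m\rangle$, $\langle k\rangle$ and $\langle mk\rangle$. The corresponding regluings give:
\begin{itemize}
\item $S^4$, for $\langle m\rangle$;
\item a manifold $\tau_S(S^4)$ with $H_1\cong\Z/2$, for $\langle k\rangle$;
\item the \emph{Price twist} $\Sigma_S(S^4)$, for $\langle mk\rangle$.
\end{itemize}

\begin{definition}
A \emph{twisting class} for $S$ is an element $t\in\pi_1(Q)$ which projects to the nontrivial element of $\pi_1(S)$ and satisfies $\epsilon(t)\neq0$. Equivalently, $t=(mk)^{\pm1}$.
\end{definition}

Next, we recall some group theory; see \cite[Section 5]{milnor}. A group $G$ is \emph{superperfect} if $H_1(G;\Z)=H_2(G;\Z)=0$. A homomorphism from a superperfect group lifts through any central extension of its target. Every perfect group $G$ has a \emph{universal central extension} $\widehat G\to G$. The group $\widehat G$ is superperfect, and the kernel is $H_2(G;\Z)$.

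\begin{lemma}\label{lem:onto}
Let $G'\to G$ be a central extension with $G'$ perfect. A subgroup $H\subset G'$ which maps onto $G$ is all of $G'$. In particular, if $G$ is finitely generated then so is $G'$.
\end{lemma}

\begin{proof}
Every element of $G'$ is a central element times an element of $H$. Hence $G'=[G',G']=[H,H]\subset H$.
\end{proof}

\subsection{Restrictions on the fundamental group}

\begin{lemma}\label{lem:group}
If $t$ is a twisting class for $S$, then $\pi_1(\Sigma_S(S^4))\cong\Gamma_S/\ncl{t}$. This group is normally generated by $m$, and $m^2=1$ in it. The manifold $\Sigma_S(S^4)$ is an integral homology $4$-sphere.
\end{lemma}

\begin{proof}
The first statement is van Kampen's theorem. The meridian normally generates $\Gamma_S$ because $S^4$ is simply connected, and $m^2=t^2$ in the quaternion group. Since $\epsilon(t)\neq0$, we have $H_1(\Sigma_S(S^4))=0$. Finally, $\Sigma_S(S^4)$ is closed and orientable with Euler characteristic $2$, so it is a homology sphere by Poincar\'e duality.
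\end{proof}

If $S$ is reducible, then $k$ is trivial in $\Gamma_S$, so $t=m^{\pm1}$ there and the Price twist is simply connected. In general $t$ and $m$ are only homologous, and we will see that $t$ need not normally generate $\Gamma_S$.

\begin{corollary}\label{cor:necessary}
In Theorem \ref{thm:main}, (1) implies (2).
\end{corollary}

\begin{proof}
Let $\pi=\pi_1(\Sigma_S(S^4))$. By Hopf's theorem, $H_2(\Sigma_S(S^4))$ maps onto $H_2(\pi)$, so $\pi$ is superperfect. A quotient $G$ of $\pi$ is therefore finitely generated and perfect, and the quotient map lifts to $\pi\to\widehat G$. The lift is onto by Lemma \ref{lem:onto}. By Lemma \ref{lem:group}, the image of $m$ has order at most two and normally generates $\widehat G$.
\end{proof}

\section{Projective planes from Klein bottles}\label{sec:klein}

In this section, $Y$ is a manifold diffeomorphic to $S^1\times S^3$ and $F\subset Y$ is a Klein bottle, viewed as a circle bundle over a circle. We fix the following data:
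\begin{itemize}
\item a section $w\subset F$ of this bundle, which we assume generates $\pi_1(Y)$;
\item a pushoff $w'\subset\partial\nu(F)$ of $w$;
\item an element $f\in\pi_1(\partial\nu(F))$ which projects to the class of a fiber of $F$.
\end{itemize}
We will surger the pair $(Y,F)$ along $w$. When $F$ is traced out by a moving classical knot, this recovers the deform-spun projective planes of Price and Roseman \cite{pr}. We will also need Klein bottles that are not given in this form.

\begin{proposition}\label{prop:klein}
There is a projective plane $S$ in the standard $S^4$ and an isomorphism
\[
\Gamma_S\cong\pi_1(Y\setminus F)/\ncl{w'}
\]
taking a meridian of $S$ to a meridian of $F$. If $f$ is homologous in $Y\setminus F$ to a sum of an odd number of meridians of $F$, then
\[
\pi_1(\Sigma_S(S^4))\cong\pi_1(Y\setminus F)/\ncl{w',f}.
\]
\end{proposition}

\begin{proof}
The normal bundle of $w$ in $Y$ is a sum of three line bundles. The first is the normal bundle of $w$ in $F$, which is nontrivial. The second is the trivial bundle pointing toward $w'$. The third is nontrivial, because $Y$ is orientable. The sum of the first and third is trivialized by a frame making a half turn along $w$. We therefore have coordinates $\overline{\nu(w)}=S^1\times B^3$, with $B^3\subset\C\times\R$, in which $F\cap\overline{\nu(w)}$ is the M\"obius band
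\[
M_0=\{(\zeta^2,(r\zeta,0)) : |\zeta|=1,\ 0\le r\le1\}
\]
and $w'$ is isotopic in $Y\setminus F$ to $S^1\times\{(0,1)\}$. Identify $\partial B^3$ with $S^2=\C\cup\{\infty\}$ by stereographic projection from $(0,1)$. Then $\partial M_0=\{(\zeta^2,\zeta):|\zeta|=1\}$, and we may take $w'=S^1\times\{\infty\}$.

Replace $S^1\times B^3$ by $D^2\times S^2$. Homotopic embedded circles in a $4$-manifold are isotopic, so $Y\setminus\nu(w)\cong S^1\times B^3$. Every diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$ \cite{lp}. Thus the surgered manifold is the standard $S^4$.

The curve $\partial M_0$ bounds the properly embedded disk
\[
\Delta=\{(z^2,z):|z|\le1\}\subset D^2\times S^2 .
\]
The surface $M_1=F\setminus\nu(w)$ is a M\"obius band. Let $S$ be the projective plane $M_1\cup\Delta$, with corners smoothed.

\begin{claim}\label{claim:cap}
The inclusion of $(S^1\times S^2)\setminus\partial M_0$ into $(D^2\times S^2)\setminus\Delta$ is surjective on fundamental groups, with kernel $\ncl{w'}$.
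\end{claim}

\begin{proof}
The first space fibers over $S^1$ with fiber a twice-punctured sphere, and the monodromy is a rotation exchanging the punctures. Its group is $\langle m,w'\mid w'mw'^{-1}=m^{-1}\rangle$, where $m$ is a meridian. Killing $w'$ leaves $\langle m\mid m^2\rangle$.

The space $(D^2\times\C)\setminus\Delta$ is a deformation retract of $\{(a,z)\in\C^2: a\neq z^2\}$, by the scaling $(a,z)\mapsto(r^2a,rz)$. The latter space is identified with $\C^*\times\C$ by $(a,z)\mapsto(z^2-a,z)$, so its group is infinite cyclic on $m$. Adding $D^2\times\{\infty\}$ kills a large circle in $\{0\}\times\C$, which represents $m^{\pm2}$. So $(D^2\times S^2)\setminus\Delta$ also has group $\langle m\mid m^2\rangle$. The curve $w'$ is trivial in this group, since it bounds $D^2\times\{\infty\}$.
\end{proof}

Radial projection in $B^3$ deformation retracts $Y\setminus F$ onto $Y\setminus(F\cup\nu(w))$. The description of $\Gamma_S$ now follows from Claim \ref{claim:cap} and van Kampen's theorem.

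It remains to find a twisting class. Place the basepoint of $\partial\nu(F)$ over a point of $\partial M_0$. We have $\pi_1(F)=\langle a_0,a_1\mid a_0^2=a_1^2\rangle$, where $a_i$ generates $\pi_1(M_i)$, and the fiber class is $(a_0^{-1}a_1)^{\pm1}$. Base and orient $w'$ so that it projects to $a_0$. Then for one choice of sign, $w'f^{\pm1}$ projects to $a_1$. This element is therefore represented by a loop in the normal circle bundle over $M_1$.

That circle bundle is also part of $Q=\partial\nu(S)$. We obtain $t\in\pi_1(Q)$ which projects to the nontrivial element of $\pi_1(S)$, and which equals $f^{\pm1}$ in $\Gamma_S$. If $f$ is homologous to a sum of an odd number of meridians, then $\epsilon(t)\neq0$. So $t$ is a twisting class, and Lemma \ref{lem:group} applies.
\end{proof}

\section{Price twists that are not simply connected}\label{sec:construct}

We first treat one explicit example, and then arbitrary quotients. The two subsections are independent of each other.

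\subsection{A deform-spun example}\label{sec:example}

The idea of deform-spinning a sum of four $(3,4)$-torus knots by a braid composed with a reflection is due to Hughes, Kim, Miller and Nahm \cite{hkmn}. We use a different deformation, chosen to preserve a representation that kills the twisting class.

\begin{proof}[Proof of Theorem \ref{thm:example}]
In $G=\SL_3(\F_3)$, consider the involutions
\[
x=\begin{pmatrix}1&0&0\\0&-1&0\\0&0&-1\end{pmatrix},\quad
z=\begin{pmatrix}0&1&0\\1&0&0\\0&0&-1\end{pmatrix},\quad
u=(xz)^2=\begin{pmatrix}-1&0&0\\0&-1&0\\0&0&1\end{pmatrix}.
\]
The group $D=\langle x,z\rangle$ is dihedral of order $8$ with center $\langle u\rangle$, and $zxz=xu$, $xzx=zu$. Let $E$ be the exterior of the $(3,4)$-torus knot.

\begin{claim}\label{claim:torus}
For $g\in\{x,z\}$, there is a homomorphism $\pi_1(E)\to G$ sending the meridian to $u$ and the longitude to $g$.
\end{claim}

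\begin{proof}
Restriction to the $(-1)$-eigenspace of $g$ identifies the centralizer of $g$ in $G$ with $\GL_2(\F_3)$. Here $g$ becomes $-I$ and $u$ becomes a noncentral involution, which is $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in a suitable basis. We have $\pi_1(E)=\langle a,b\mid a^3=b^4\rangle$, with meridian $ab^{-1}$ and longitude $a^3(ab^{-1})^{-12}$. Set
\[
a\mapsto-\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad b\mapsto-\begin{pmatrix}0&1\\1&1\end{pmatrix}.
\]
Then $a^3$ and $b^4$ map to $-I$, and $ab^{-1}$ maps to $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
\end{proof}

Let $A$ be the disk $D^2$ with four holes in a row, with inner boundary circles $\partial_1,\dots,\partial_4$. Let $r$ be the reflection of $A$ reversing the row, and let $y\in\partial D^2$ be a fixed point of $r$. The standard generators $\gamma_i$ of $\pi_1(A,y)$ satisfy $\gamma_1\gamma_2\gamma_3\gamma_4=[\partial D^2]$ and $r_*\gamma_i=\gamma_{5-i}^{-1}$. We record a homomorphism on $\pi_1(A)$ by its values $(g_1,\dots,g_4)$ on these generators. Precomposing with the braid generator $\sigma_i$ replaces $(g_i,g_{i+1})$ by $(g_ig_{i+1}g_i^{-1},g_i)$. Precomposing with $\sigma_i^{-1}$ replaces it by $(g_{i+1},g_{i+1}^{-1}g_ig_{i+1})$.

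Set $\rho=(x,xu,z,z)$ and $\varphi=r\circ\sigma_2\circ\sigma_3\circ\sigma_1^{-1}\circ\sigma_2^{-1}$. Precomposing with one factor at a time gives
\begin{multline*}
(x,xu,z,z)\xrightarrow{\ r\ }(z,z,xu,x)\xrightarrow{\ \sigma_2\ }(z,x,z,x)\xrightarrow{\ \sigma_3\ }(z,x,xu,z)\\
\xrightarrow{\sigma_1^{-1}}(x,zu,xu,z)\xrightarrow{\sigma_2^{-1}}(x,xu,z,z).
\end{multline*}
Thus $\rho\circ\varphi_*=\rho$. The map $\varphi$ permutes the holes by $(1\,2)(3\,4)$, and after an isotopy near the holes we may assume that $\varphi^2$ is the identity on each $\partial_i$.

On $A\times S^1$, define the orientation-preserving diffeomorphism $\eta(p,\zeta)=(\varphi(p),\bar\zeta)$. It fixes the basepoint $(y,1)$. Write $\mu=\{y\}\times S^1$ and $\lambda=\partial D^2\times\{1\}$, and extend $\rho$ to $\pi_1(A\times S^1)$ by $\rho(\mu)=u$. We still have $\rho\circ\eta_*=\rho$, and
\begin{equation}\label{eq:kill}
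\rho(\lambda\mu)=(x\cdot xu\cdot z\cdot z)\,u=1 .
\end{equation}

For $i=1,3$, glue a copy $E_i$ of $E$ to $\partial_i\times S^1$, matching its meridian with the $S^1$ factor and its longitude with $\partial_i$. Glue a copy $E_{i+1}$ by the same map followed by $\eta$. The resulting manifold $X$ is the exterior of a connected sum $L\subset S^3$ of four torus knots, with meridian $\mu$ and Seifert longitude $\lambda$.

\begin{claim}\label{claim:extend}
Both $\eta$ and $\rho$ extend over $X$, so that $\rho\circ\eta_*=\rho$.
\end{claim}

\begin{proof}
We treat $E_1$ and $E_2$. The argument for $E_3$ and $E_4$ is the same, with $z$ in place of $x$.

Let $\alpha\subset A\times\{1\}$ be the path from the basepoint to $\partial_1$ used to define $\gamma_1$. Base $\pi_1(E_1)$ using $\alpha$, and $\pi_1(E_2)$ using $\eta(\alpha)$. Extend $\eta$ by the identity map $E_1\to E_2$. On $\pi_1(E_1)$, let $\rho$ be the homomorphism $\rho_1$ of Claim \ref{claim:torus} for $g=x$. On $\pi_1(E_2)$, let it be $\rho_1\circ\eta_*^{-1}$. These agree with $\rho$ on the boundary tori, so van Kampen's theorem gives the extension of $\rho$. By definition, $\rho\circ\eta_*=\rho$ on $\pi_1(E_1)$.

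To define $\eta$ on $E_2$, we may take $\theta=\eta^2|_{E_1}$ to be any diffeomorphism of $E_1$ which is the identity on the boundary. Put $c=\eta^2(\alpha)\alpha^{-1}\in\pi_1(A)$. Then $\rho\circ\eta_*=\rho$ on $\pi_1(E_2)$ exactly when
\begin{equation}\label{eq:theta}
\rho(c)\,\rho_1(\theta_*h)\,\rho(c)^{-1}=\rho_1(h)\qquad\text{for all }h\in\pi_1(E_1).
\end{equation}
This already holds for the longitude, which lies in $A\times S^1$. So $\rho(c)$ is in the centralizer $\langle x,u\rangle$ of $x$ in $D$, and hence $\rho(c)=\rho_1(p)$ for some $p\in\pi_1(\partial E_1)$. Let $\theta$ be the twist in a collar of $\partial E_1$ along the class $p$, directed so that $\theta_*h=p^{-1}hp$. Then \eqref{eq:theta} holds.
\end{proof}

On $\partial X$, the map $\eta$ is a product of two reflections. It therefore extends to an orientation-preserving diffeomorphism of $S^3$ that reverses $L$. By Cerf's theorem \cite{cerf} this extension is isotopic to the identity, so its mapping torus $Y$ is $S^1\times S^3$.

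The knot $L$ traces out a Klein bottle $F\subset Y$. The fixed basepoint traces out a pushoff $w'$ of a section of $F$, and this section generates $\pi_1(Y)$. We have $\pi_1(Y\setminus F)=\pi_1(X)\rtimes\langle w'\rangle$, so by Claim \ref{claim:extend} we may extend $\rho$ by $\rho(w')=1$. Take $f=\lambda\mu$, which is homologous to one meridian. By \eqref{eq:kill} and Proposition \ref{prop:klein}, $\rho$ descends to a homomorphism $\pi_1(\Sigma_S(S^4))\to\SL_3(\F_3)$. It sends the meridian to $u\neq1$.
\end{proof}

\subsection{Realizing arbitrary quotients}\label{sec:general}

Now let $Y$ be the mapping torus of complex conjugation on $S^3\subset\C^2$. Conjugation lies in $\mathrm{SO}(4)$, so $Y\cong S^1\times S^3$. Let $N$ be the mapping torus of conjugation on $\C P^1$. This is the non-orientable $S^2$-bundle over $S^1$. The Hopf map induces a circle bundle
\[
h\colon Y\to N .
\]
A loop representing an odd element of $\pi_1(N)=\Z$ reverses both the orientation of $N$ and the orientation of the fiber of $h$.

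\begin{definition}
A \emph{generating knot} is a knot $J\subset N$ which generates $\pi_1(N)$, together with a pushoff $\ell\subset\partial\nu(J)$. We write $G_J=\pi_1(N\setminus J)/\ncl{\ell}$.
\end{definition}

The next proposition reduces our problem to one about $3$-manifolds.

\begin{proposition}\label{prop:hopf}
For every generating knot $J$, there is a projective plane $S\subset S^4$ with
\[
\Gamma_S\cong\Z/2\times G_J\qquad\text{and}\qquad\pi_1(\Sigma_S(S^4))\cong G_J .
\]
The second isomorphism takes a meridian of $S$ to a meridian of $J$.
\end{proposition}

\begin{proof}
The surface $F=h^{-1}(J)$ is a Klein bottle, with tubular neighborhood $h^{-1}(\nu(J))$. Choose a section of $h$ over the annulus between $J$ and $\ell$. Its boundary consists of a section $w$ of $F\to J$ and a pushoff $w'$ lying over $\ell$. The curve $w$ generates $\pi_1(Y)$. Let $f$ be the fiber of $h$ over a point of $\ell$.

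Choose a fiber $\C P^1$ of $N\to S^1$ transverse to $J$. It meets $J$ in an odd number of points, so its preimage $S^3\subset Y$ meets $F$ in an odd number of Hopf circles. In $Y\setminus F$, the curve $f$ is homotopic to another Hopf circle in this $S^3$, which links each of them once. So $f$ is homologous to a sum of an odd number of meridians, and both parts of Proposition \ref{prop:klein} apply.

The circle bundle $Y\setminus F\to N\setminus J$ shows that $\langle f\rangle$ is a normal subgroup of $\pi_1(Y\setminus F)$ with quotient $\pi_1(N\setminus J)$. Killing $w'$, we find that $\langle f\rangle$ is normal in $\Gamma_S$ and
\[
\pi_1(\Sigma_S(S^4))\cong\Gamma_S/\langle f\rangle\cong G_J .
\]
This isomorphism is induced by $h$, so it preserves meridians. Finally, $w'fw'^{-1}=f^{-1}$, so $f^2=1$ in $\Gamma_S$. Since $\epsilon(f)\neq0$, the map $\epsilon$ and the quotient map together give an isomorphism $\Gamma_S\to\Z/2\times G_J$.
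\end{proof}

We construct generating knots by first finding a null-bordism over the classifying space $BG$, and then correcting the ambient $3$-manifold by surgery. This strategy is modeled on the work of Johnson and Livingston \cite{jl} on knots in $S^3$. Here the manifolds are non-orientable, and we must also control the homotopy class of the knot.

\begin{proposition}\label{prop:realize}
Let $G$ be a finitely generated superperfect group, normally generated by an element $u$ with $u^2=1$. Then there is a generating knot $J$ and a surjection $G_J\to G$ which takes a meridian of $J$ to $u$.
\end{proposition}

\begin{proof}
Let $V_0$ be a solid Klein bottle with core $J$, meridian $m$, and a pushoff $\ell\subset\partial V_0$ of $J$. Then $\pi_1(\partial V_0)=\langle m,\ell\mid \ell m\ell^{-1}=m^{-1}\rangle$, and the assignment $m\mapsto u$, $\ell\mapsto1$ defines a map $\partial V_0\to BG$.

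Unoriented bordism satisfies $\mathfrak N_2(BG)\cong\bigoplus_{p}H_p(G;\Z/2)\otimes\mathfrak N_{2-p}$ \cite[Section 17]{cf}. Since $G$ is superperfect, $H_1(G;\Z/2)=H_2(G;\Z/2)=0$. So forgetting the map to $BG$ is an isomorphism $\mathfrak N_2(BG)\to\mathfrak N_2$. The Klein bottle bounds, so our map extends over a compact connected $3$-manifold $V$ with $\partial V=\partial V_0$. After taking connected sums of $V$ with finitely many copies of $S^1\times S^2$, we may assume that $\pi_1(V)\to G$ is onto.

Set $M=V\cup V_0$. This is a closed connected non-orientable $3$-manifold containing $J$, and we have a surjection
\[
\rho\colon\pi_1(M\setminus J)\to G,\qquad\rho(m)=u,\quad\rho(\ell)=1 .
\]

Lickorish \cite{lickorish} proved that every closed connected non-orientable $3$-manifold is obtained from $N$ by Dehn surgery on a link of orientation-preserving curves. Choose such a description of $M$. Add to the link a knot representing $2\in\pi_1(N)$, with any framing, together with a small $0$-framed meridian of that knot. These two surgeries cancel, so the result is still $M$.

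Let $C=C_1\cup\dots\cup C_n\subset M$ consist of the cores of the surgery solid tori, with $C_n$ corresponding to the added knot of class $2$. The exterior $X=M\setminus\nu(C)$ is embedded in $N$ as the complement of $n$ solid tori. Let
\[
d\colon H_1(X)\to H_1(N)=\Z
\]
be the induced map, and let $s_i\in H_1(X)$ be a meridian of $C_i$. With a suitable orientation, $d(s_n)=2$.

We will keep $J$ and $\rho$ fixed, and move $C$ by ambient isotopies of $M$. Each isotopy carries along $X$, its embedding in $N$, and the map $d$. By general position, we may assume that $J\subset X$. Then $d(J)$ is odd, because $J$ reverses orientation. Orient each $C_i$ and join a point $p_i\in C_i$ to the basepoint, so that $\rho(C_i)\in G$ is defined.

\begin{claim}\label{claim:move}
Let $g$ be any conjugate of $u$, and let $\delta=\pm1$. There is an isotopy moving only the component $C_i$ of $C$, which replaces $\rho(C_i)$ by $g\rho(C_i)$ and $d(J)$ by $d(J)+\delta\,d(s_i)$.
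\end{claim}

\begin{proof}
Let $\beta$ be an embedded arc from a point of $C_i$ just after $p_i$ to $J$, with interior disjoint from $C\cup J$. Running along $\beta$, around $J$ and back gives a based meridian of $J$. Since $\rho$ is onto, we can choose $\beta$ so that this meridian maps to $g$.

Let $B$ be a $3$-ball neighborhood of $\beta$, meeting each of $C_i$ and $J$ in one arc. Inside $B$, push a finger of $C_i$ along $\beta$ and through $J$, creating a clasp. By first giving the finger a half twist if necessary, we can make the clasp positive or negative with respect to an orientation of $B$. The two choices multiply $\rho(C_i)$ by $g$ and by $g^{-1}$, and these elements are equal.

To compute the new value of $d(J)$, undo the ambient isotopy. This returns $C_i$ to its old position, and changes $J$ inside $B$ by adding a loop that links $C_i$ once. The sign of the linking is the sign of the clasp. So $d(J)$ changes by $d(s_i)$ for one choice and by $-d(s_i)$ for the other.
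\end{proof}

The products of an even number of conjugates of $u$ form a subgroup of index at most two in $G$. Since $G$ is perfect, this subgroup is all of $G$. Applying this to $g$ and to $gu$, we see that each $g\in G$ is a product of an even number, and also of an odd number, of conjugates of $u$. Appending copies of $u\cdot u$ makes these products as long as we like.

For each $i<n$, write $\rho(C_i)^{-1}$ as an even product. Apply Claim \ref{claim:move} once for each factor, using the two signs equally often. This achieves $\rho(C_i)=1$ without changing $d(J)$. Next let $e=(1-d(J))/2$. Write $\rho(C_n)^{-1}$ as a product whose length is at least $|e|$ and congruent to $e$ modulo $2$. Apply the claim once for each factor, with signs summing to $e$. We now have
\[
\rho(C_1)=\dots=\rho(C_n)=1\qquad\text{and}\qquad d(J)=1 .
\]

After an isotopy supported away from $J$, we may assume $V_0\subset X$. The embedding $X\subset N$ then makes $J$, with its pushoff $\ell$, a generating knot. The composition $\pi_1(X\setminus J)\to\pi_1(M\setminus J)\to G$ is onto, and it is trivial on the fundamental group of each torus $\partial\nu(C_i)$. Since $N\setminus J$ is obtained from $X\setminus J$ by filling these tori, the composition factors through $\pi_1(N\setminus J)$. It kills $\ell$ and takes $m$ to $u$, as required.
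\end{proof}

Propositions \ref{prop:hopf} and \ref{prop:realize} together give the following.

\begin{corollary}\label{cor:realize}
For $G$ and $u$ as in Proposition \ref{prop:realize}, there is a projective plane $S\subset S^4$ and a surjection $\pi_1(\Sigma_S(S^4))\to G$ taking the meridian $m$ to $u$.\qed
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
One direction is Corollary \ref{cor:necessary}. Conversely, suppose that $G$ satisfies (2). Then $\widehat G$ is superperfect, and it is finitely generated by Lemma \ref{lem:onto}. Apply Corollary \ref{cor:realize} to $\widehat G$, and compose with $\widehat G\to G$.
\end{proof}

\subsection{Examples}

A proper normal subgroup of the universal central extension of a nonabelian finite simple group is central, by Lemma \ref{lem:onto}. So such a simple group occurs in Theorem \ref{thm:main} exactly when its universal central extension contains a noncentral involution. This holds for $\SL_2(\F_8)$, the Mathieu group $M_{11}$ and the Monster, which have even order and trivial Schur multiplier \cite{atlas}.

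On the other hand, let $\F$ be a field of characteristic other than $2$. A homomorphism $\pi_1(\Sigma_S(S^4))\to\PSL_2(\F)$ lifts to $\SL_2(\F)$, where $m$ must map to $\pm I$. So the homomorphism is trivial. In particular, $A_5\cong\PSL_2(\F_5)$ never occurs.

\begin{corollary}
The Price twists of $S^4$ realize infinitely many homotopy types, and their trisection genera are unbounded.
\end{corollary}

\begin{proof}
The group $\SL_2(\F_8)^n$ is superperfect by the K\"unneth formula, and it is normally generated by a diagonal involution. So for every $n$, some $\pi_1(\Sigma_S(S^4))$ has at least $n$ homomorphisms to $\SL_2(\F_8)$. This group needs at least $\log_{504}n$ generators. The fundamental group of a manifold with a genus-$g$ trisection is generated by $g$ elements.
\end{proof}

\section{Connected sums with $2$-knots}\label{sec:sums}

The group $\pi_1(\Sigma_S(S^4))$ may change when we add a $2$-knot to $S$. We extract from it a number that does not.

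\begin{definition}
Let $c(S)$ be the least $c\ge0$ such that the meridian $m$ is a product of $c$ commutators in the perfect group $\pi_1(\Sigma_S(S^4))$.
\end{definition}

By Lemma \ref{lem:group}, $c(S)=0$ exactly when the Price twist is a homotopy sphere.

\begin{lemma}\label{lem:invariant}
The number $c(S)$ depends only on the homeomorphism type of $(S^4,S)$. For every $2$-knot $K$, we have $c(S\#K)=c(S)$.
\end{lemma}

\begin{proof}
Let $H$ be the image of $\pi_1(Q)$ in $\Gamma_S$. Every neighborhood of $S$ contains a tubular neighborhood, and every neighborhood of a point of $S$ contains a standard ball pair. So a homeomorphism of pairs preserves the triple $(\Gamma_S,H,m)$, up to conjugation and inversion of $m$. This triple determines $c(S)$, because $\pi_1(\Sigma_S(S^4))=\Gamma_S/\ncl{mk}$ for any generator $k$ of the cyclic group $H\cap\ker\epsilon$.

The group $\Gamma_{S\#K}$ is obtained from $\Gamma_S*\pi_1(S^4\setminus K)$ by identifying meridians. There is a natural map $\Gamma_S\to\Gamma_{S\#K}$, and abelianizing the group of $K$ gives a left inverse. Represent a twisting class for $S$ by a loop lying over a M\"obius band disjoint from the connected sum ball. The same loop is a twisting class for $S\#K$. Both maps therefore descend to maps between the groups of the two Price twists, and both preserve $m$. This gives both inequalities between $c(S)$ and $c(S\#K)$.
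\end{proof}

To see that $c(S)$ can be large, we adapt the standard counting argument which produces finite perfect groups of large commutator width (see \cite{hp}).

\begin{lemma}\label{lem:long}
For every $c\ge0$, there is a finite superperfect group which is normally generated by an involution that is not a product of $c$ commutators.
\end{lemma}

\begin{proof}
Let $G_0=\SL_2(\F_8)$, a superperfect simple group of order $504$. Let $W=\F_8^2$ and $G_n=W^n\rtimes G_0$. For a nonidentity diagonal matrix $g\in G_0$, the map $g-I$ is invertible on $W$. Hence $G_n$ is perfect, and it is normally generated by any involution $u_0\in G_0$.

The form $b(v,v')=\mathrm{Tr}_{\F_8/\F_2}\det(v,v')$ on $W$ is $\F_2$-bilinear, nonzero and $G_0$-invariant. Put $q=\binom n2$, and make $W^n\times\F_2^{\,q}$ a group by
\[
(v,a)(v',a')=\bigl(v+v',\ a+a'+(b(v_i,v'_j))_{i<j}\bigr).
\]
The group $G_0$ acts on it by automorphisms, trivially on the second factor. The semidirect product $G_n'$ is a central extension of $G_n$ by $\F_2^{\,q}$. Commutators of elements from the $i$th and $j$th copies of $W$ generate the $(i,j)$ factor of $\F_2^{\,q}$, so $G_n'$ is perfect.

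The projection $\widehat G_n\to G_n$ lifts to $G_n'$, and the lift is onto by Lemma \ref{lem:onto}. So the finite abelian group $H_2(G_n)=\ker(\widehat G_n\to G_n)$ maps onto $\F_2^{\,q}$. It therefore contains at least $2^q$ elements $a$ with $a^2=1$.

Since $G_0$ is superperfect, its inclusion into $G_n$ lifts to $\widehat G_n$. Let $\hat u_0$ be the image of $u_0$. Each of the elements $\hat u_0a$ is an involution, and each normally generates $\widehat G_n$ by Lemma \ref{lem:onto}.

A commutator in $\widehat G_n$ depends only on the images of its two entries in $G_n$. So at most $|G_n|^{2c}=(504\cdot64^n)^{2c}$ elements of $\widehat G_n$ are products of $c$ commutators. For large $n$ this is less than $2^{n(n-1)/2}$, and then some $\hat u_0a$ is not such a product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Given $c$, apply Corollary \ref{cor:realize} to the group and involution of Lemma \ref{lem:long}. We obtain a projective plane $S$ with $c(S)>c$. So there are projective planes with $c(S_1)<c(S_2)<\cdots$. By Lemma \ref{lem:invariant}, they have the required property.
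\end{proof}

\section{Further Questions}\label{sec:questions}

The question that motivated the study of Price twists survives in a corrected form.

\begin{question}
If $\Sigma_S(S^4)$ is simply connected, must it be diffeomorphic to $S^4$? Must it be a Gluck twist of $S^4$?
\end{question}

Exotic $4$-spheres have recently been announced; see \cite{ap} for a discussion of these examples. Nothing in this paper depends on them.

Theorem \ref{thm:main} describes the quotients of the groups $\pi_1(\Sigma_S(S^4))$, but not the groups themselves.

\begin{question}
Suppose that the fundamental group of a homology $4$-sphere is normally generated by an involution. Is it the fundamental group of a Price twist of $S^4$? In particular, can a Price twist of $S^4$ have nontrivial finite fundamental group?
\end{question}

Proposition \ref{prop:hopf} also suggests a non-orientable version of Property P.

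\begin{question}
If $J$ is a generating knot and $G_J$ is trivial, must $J$ be isotopic to a section of $N\to S^1$?
\end{question}

\end{document}
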